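\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\title{Fixed point theorem for entangled strategies in quantum market games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The fixed point theorem for the intensity of profit is extended from one
merchant to $n$ merchants who share an arbitrary quantum state. For every price
law of finite variance $\sigma^2$, one scalar equation gives the optimal
intensity per merchant to within $3\sigma n^{-1/3}$. Without entanglement the
equation involves a real withdrawal price; with entanglement this price becomes
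complex. Piotrowski's \emph{entangled merchants} hypothesis is proved for this
game. On a gaussian market that absorbs one unconditional order per round, no
unentangled team exceeds the intensity $\sigma\sqrt n$, while the entangled
optimum is asymptotic to $\sigma\sqrt{\pi n/2}$. For other price laws the ratio
can be arbitrarily large. The game of two merchants with symmetric prices is
solved exactly.
\end{abstract}

\section{Clearing approach to profits}

In the eighteenth century the clerks of London banks began to meet in one room,
cancel their cheques against each other and pay only the differences. A trading
house can save in the same way. If one of its merchants has sold a lot and
another has bought one, neither needs to return to the market.

Let $q$ be the logarithm of the price of one lot, centred so that $Eq=0$. We
assume throughout that $0<\sigma^2:=Eq^2<\infty$. Suppose that $n$ merchants
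receive independent copies $q_1,\dots,q_n$ of $q$, and that merchant $k$ sells
($s_k=1$), buys ($s_k=-1$) or abstains ($s_k=0$). Put
\begin{equation}
S:=\sum_k s_k,\qquad G:=E\sum_k q_ks_k .
\end{equation}
The net position is closed by $|S|$ unconditional transactions at fresh
quotations of mean zero. Every sale is then paired with a purchase, so the sum
of the logarithmic returns does not depend on the units. Its expectation is $G$.

Consider a single seller with logarithmic withdrawal price $a$, and let each
move take one round. The profit per unit of time is
\begin{equation}\label{one}
\frac{G}{1+E|S|}=\frac{E(q\,\mathbf 1_{q>a})}{1+P(q>a)} .
\end{equation}
Piotrowski and S\l adkowski \cite{mm} showed that this function of $a$ is
maximal at its fixed point, which is $0.27603\,\sigma$ for gaussian $q$.
Piotrowski \cite{source} applied the theorem to quantum market games and
announced the value $0.30211\,\sigma$ per strategy for two entangled strategies.
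He conjectured that more entangled strategies give greater intensities. That
paper gives no rules for two or more strategies, so a formulation has to be
chosen. We keep the left-hand side of (\ref{one}), add a parameter for the
depth of the market, and optimize over all quantum strategies of the team.

\section{Quantum market games with many merchants}

Quantum market games were introduced in \cite{qmg}, and the fixed point method
for one trader was later carried over to negative probabilities
\cite{makowski}. That entanglement can help traders who have no time to
communicate was pointed out by Brandenburger and La Mura \cite{blm} and by Ding
and Jiang \cite{ding}. Recent work establishes such an advantage for two routers
\cite{dasilva} and tests it on games derived from market data \cite{zhu}.

Mathematically, the closest results concern many-body Bell inequalities
\cite{tura,wagner,chen} and their violation by spin-squeezed states. Our
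strategies use the same resource. In particular, measurement angles whose
tangent is linear in the input, with a self-consistency condition on the slope,
occur in the work of Wagner et al.\ \cite{wagner} for equally spaced inputs.
Those inequalities are built from one- and two-body correlators, and $E|S|$ is
not of that kind. What we add is a pair of matching upper and lower bounds for
this cost, valid for any input law and any dimension, and the resulting solution
of the market game.

A \emph{strategy} consists of a division of the team into $\ell$ buyers and
$n-\ell$ sellers, a state $\omega$ on a product $H_1\otimes\dots\otimes H_n$ of
separable Hilbert spaces, and measurable families of self-adjoint operators
$-1\le A_k(q)\le1$ on $H_k$. Given the quotations, the merchants obtain outcomes
$a_k=\pm1$ with probability
\begin{equation}\label{born}
\Big\langle\bigotimes_k\tfrac12\big(1+a_kA_k(q_k)\big)\Big\rangle,
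\qquad\langle\,\cdot\,\rangle:=\tr(\omega\,\cdot\,).
\end{equation}
A seller sells if $a_k=1$, and a buyer buys if $a_k=-1$. With
$\bar A_k:=EA_k(q)$ and $R_k:=E\,qA_k(q)$ we have
\begin{equation}
S=\frac12\Big(n+\sum_ka_k\Big)-\ell,\qquad
G=\frac12\sum_k\langle R_k\rangle,\qquad\|R_k\|\le\sigma .
\end{equation}

A strategy is \emph{unentangled} if $\omega$ is a product state. We may then
replace $A_k(q)$ by the number $\langle A_k(q)\rangle$. The Dirac strategies of
\cite{source} are the case $A_k(q)=\sign(q-a)$; we put $\sign0=1$. A superscript
$0$ will always refer to unentangled strategies. Define
\begin{equation}
W_n(\lambda):=\sup\big(G-\lambda E|S|\big),
\end{equation}
the supremum being over all strategies, and define $W^0_n$ likewise. A random
choice of strategy before the quotations arrive does not increase these
suprema. Thus $W_n^0$ also covers separable states and shared classical
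randomness.

\section{Risk profile of entangled strategies}

We now determine how much profit $G$ is compatible with a given exposure $E|S|$.
The answer is expressed by two functions of $\Lambda\ge0$:
\begin{equation}\label{F}
\begin{aligned}
F(\Lambda)&:=\sup_{z\in\mathbb C}\Big(E|q-z|-\sqrt{\Lambda^2+|z|^2}\Big),\\
F^0(\Lambda)&:=\sup_{z\in\mathbb R}\Big(E|q-z|-\sqrt{\Lambda^2+|z|^2}\Big).
\end{aligned}
\end{equation}
Since $|z|\le E|q-z|\le\sqrt{\sigma^2+|z|^2}$, the expression in brackets tends
to $0$ as $|z|\to\infty$. Both functions are nonnegative, continuous and
nonincreasing, and both equal $E|q|$ at $\Lambda=0$. Below, $N$ is a standard
normal variable.

\begin{lemma}\label{normal}
Let $U$ be a finite sum of independent variables $U_k$, each with values in an
interval of length $1$. If $U$ has mean $\mu$ and variance $V$, then
\[
\sqrt{2V/\pi}-1\le E|U|\le\sqrt{2V/\pi+\mu^2}+1 .
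\]
\end{lemma}

\begin{proof}
We may assume $V>0$. Goldstein's mean central limit theorem \cite{goldstein}
says that the $L^1$ distance between the distribution functions of $U$ and of
$\mu+\sqrt VN$ is at most $V^{-1}\sum_kE|U_k-EU_k|^3$. Here this is at most $1$,
so $E|U|$ differs from $E|\mu+\sqrt VN|$ by at most $1$. It remains to show that
\begin{equation}\label{gauss}
\sqrt{2/\pi}\le E|b+N|\le\sqrt{2/\pi+b^2}\qquad(b\in\mathbb R).
\end{equation}
The left inequality follows from symmetry and convexity. For the right one,
write $E|b+N|=\sqrt{2/\pi}\,\e^{-b^2/2}+|b|p$ with $p=P(|N|\le|b|)$. Comparing a
square with its circumscribed disc gives $p^2\le1-\e^{-b^2}$. Now apply the
Cauchy--Schwarz inequality.
\end{proof}

Averaging (\ref{born}) over the independent quotations replaces each $A_k(q_k)$
by $\bar A_k$. Hence the law of $S$ can be produced in two steps: measure the
commuting operators $\bar A_k$, with results $m_k$, and then draw the $a_k$
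independently with means $m_k$. Given the $m_k$, the variance of $S$ is $nv/4$,
where $v$ is the value taken by the observable
\[
\hat v:=\frac1n\sum_k\big(1-\bar A_k^2\big).
\]
Lemma \ref{normal} therefore gives
\begin{equation}\label{exposure}
\epsilon\,E|S|\ge E\sqrt v-\epsilon,\qquad\epsilon:=\sqrt{2\pi/n}.
\end{equation}

The next lemma shows where the complex price comes from.

\begin{lemma}\label{tradeoff}
Every strategy satisfies
$\frac2nG\le F(\Lambda)+\Lambda\sqrt{\langle\hat v\rangle}$. If all $A_k(q)$ are
numbers, $F$ may be replaced by $F^0$.
\end{lemma}

\begin{proof}
Let $\psi$ purify $\omega$. On the direct sum of $n$ copies of its space put
$\Psi=n^{-1/2}(\psi,\dots,\psi)$, $A(q)=\bigoplus_kA_k(q)$ and $\bar A=EA(q)$.
Let $m=\|\bar A\Psi\|$ and $w=\sqrt{1-m^2}=\sqrt{\langle\hat v\rangle}$. For
$t\ge0$,
\[
\tfrac2nG+tm^2=E\re\big\langle q\Psi+t\bar A\Psi,\,A(q)\Psi\big\rangle
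\le E\|q\Psi+t\bar A\Psi\|=E|q-z| .
\]
Here $z$ is a complex number with $|z|=tm$ and
$\re z=-t\langle\Psi,\bar A\Psi\rangle$. It exists because
$|\langle\Psi,\bar A\Psi\rangle|\le m$. Thus
\[
\tfrac2nG\le F(\Lambda)+\sqrt{\Lambda^2+t^2m^2}-tm^2 .
\]
Take $t=\Lambda/w$, or let $t\to\infty$ if $w=0$. In the scalar case apply this
argument to each merchant separately, so that $z$ is real, and average using
the concavity of the square root.
\end{proof}

Both of our bounds use the fact that a coarse collective measurement hardly
disturbs any one particle (cf.\ \cite{poulin}). Let $B=\sum_kB_k$, where $B_k$
is self-adjoint on $H_k$ and $\|B_k\|\le1$. Let $g$ be the density of $\eta N$.
The \emph{measurement of $B$ with resolution $\eta$} has Kraus operators
$K_y=\sqrt{g(y-B)}$. These commute with all $B_k$, and the outcome $y$ is the
value of $B$ plus an independent error $\eta N$. Write
$\langle\,\cdot\,\rangle_y$ for the state after the outcome $y$.

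\begin{lemma}\label{gentle}
For a bounded operator $R$ on $H_k$,
\[
\big|E\langle R\rangle_y-\langle R\rangle\big|\le\|R\|/(2\eta^2).
\]
\end{lemma}

\begin{proof}
Plancherel's theorem in the variable $y$ gives
$\int K_yRK_y\dd y=E\,\e^{\ii\xi B}R\,\e^{-\ii\xi B}$ with $\xi=N/(2\eta)$. On
the right, $B$ can be replaced by $B_k$. The second derivative in $\xi$ then has
norm at most $4\|R\|$. Since $E\xi=0$, Taylor's formula bounds the difference
by $2\|R\|E\xi^2$.
\end{proof}

We next construct strategies with one qubit per merchant. The state is squeezed
by measurement, as in \cite{kuzmich}.

\begin{lemma}\label{build}
Let $u:\mathbb R\to\mathbb C$ be measurable with $|u|=1$, and put $m=|Eu(q)|$
and $r=E\,qu(q)$. For each $\eta>0$ there is a randomly chosen strategy with
\[
\frac2nG\ge\re r-\frac{|r|}{2\eta^2},\qquad
E|S|\le1+\sqrt{\frac{n(1-m^2)}{2\pi}+\frac{(\eta+1)^2}4}\,.
\]
If $u$ is real, there is an unentangled strategy with $\frac2nG=r$ that
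satisfies the second bound with $\eta=0$.
\end{lemma}

\begin{proof}
Let $A_k(q)=\re u(q)\,\mathcal Z+\im u(q)\,\mathcal X$, where $\mathcal Z$ and
$\mathcal X$ are Pauli matrices. Then $\bar A_k^2=m^2$, $\|R_k\|=|r|$ and
$\langle0|R_k|0\rangle=\re r$. Start from $|0\rangle^{\otimes n}$ and measure
$B=\sum_k\bar A_k$ with resolution $\eta$. Give the resulting state to the
merchants, and let $\ell$ be the element of $\{0,\dots,n\}$ nearest to
$(n+y)/2$. Lemma \ref{gentle} gives the bound on $G$.

Condition on $y$ and on the results $m_k=\pm m$ in the two-step description of
$S$. Then $S$ has variance $n(1-m^2)/4$ and mean
$\mu=(n+\sum_k m_k)/2-\ell$. By the choice of $\ell$ we have
$|\mu|\le(|y-\sum_k m_k|+1)/2$, so $E\mu^2\le(\eta+1)^2/4$. Lemma \ref{normal}
and Jensen's inequality give the bound on $E|S|$. For real $u$, take
$A_k(q)=u(q)$ and $y=nEu(q)$, with no measurement.
\end{proof}

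It is convenient to rescale $W_n$, and likewise $W_n^0$, by putting
\begin{equation}
F_n(\Lambda):=\tfrac2n\,W_n\big(\Lambda\sqrt{\pi n/2}\big)
=\sup\Big(\tfrac2nG-\Lambda\epsilon\,E|S|\Big).
\end{equation}

\begin{proposition}\label{profile}
For all $n\ge1$ and $0\le\Lambda\le\sigma$,
\[
|F_n(\Lambda)-F(\Lambda)|\le6\sigma n^{-1/3},\qquad
-\tfrac32\Lambda\epsilon\le F_n^0(\Lambda)-F^0(\Lambda)\le\Lambda\epsilon .
\]
\end{proposition}

\begin{proof}
Put $\eta=n^{1/6}$.

\emph{Lower bounds.} Given $z$, let $u(q)=(q-z)/|q-z|$, with $u=1$ if $q=z$.
From $|q-z|=q\re u-\re(\bar zu)$ we get $\re r\ge E|q-z|-|z|m$. By
Cauchy--Schwarz,
\[
\re r-\Lambda\sqrt{1-m^2}\ge E|q-z|-\sqrt{\Lambda^2+|z|^2}.
\]
Lemma \ref{build} gives $\epsilon E|S|\le\sqrt{1-m^2}+\epsilon(\eta+3)/2$, and
$|r|\le\sigma$. Hence
\[
F_n(\Lambda)\ge F(\Lambda)-\frac\sigma{2\eta^2}
-\frac{\Lambda\epsilon(\eta+3)}2\ge F(\Lambda)-6\sigma n^{-1/3}.
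\]
For real $z$ the function $u$ is real, and the only loss is
$\frac32\Lambda\epsilon$.

\emph{Upper bounds.} For scalar $A_k$ the variable $v$ is constant, and Lemma
\ref{tradeoff} together with (\ref{exposure}) proves the claim. In general
$E\sqrt v$ may be much smaller than $\sqrt{Ev}$. To bridge this gap, measure
$B=n\hat v$ with resolution $\eta$ and apply Lemma \ref{tradeoff} to each
resulting state. Since $\langle\hat v\rangle_y=E(v\mid y)$, Lemma \ref{gentle}
gives
\[
\tfrac2nG\le F(\Lambda)+\Lambda\,E\sqrt{E(v\mid y)}+\frac\sigma{2\eta^2}.
\]
Now $\sqrt{E(v\mid y)}\le E(\sqrt v\mid y)+\sqrt{\Var(\sqrt v\mid y)}$. Writing
$y_+=\max(y,0)$, we also have
\[
E\Var(\sqrt v\mid y)\le E\big(\sqrt v-\sqrt{y_+/n}\big)^2
\le E|v-y/n|\le\eta/n .
\]
Combining these estimates with (\ref{exposure}) yields
\[
\tfrac2nG-\Lambda\epsilon E|S|
\le F(\Lambda)+\Lambda\sqrt{\eta/n}+\frac\sigma{2\eta^2}+\Lambda\epsilon
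\le F(\Lambda)+6\sigma n^{-1/3}.\qedhere
\]
\end{proof}

For two merchants the profile can be found exactly.

\begin{proposition}\label{two}
If $q$ and $-q$ have the same law, then for $\lambda>0$
\[
W_2(\lambda)=W_2^0(\lambda)=M-\frac\lambda2,\qquad
M:=\sup_{b\in\mathbb R}\Big(E|q+b|-\frac{b^2}{2\lambda}\Big).
\]
\end{proposition}

\begin{proof}
Two merchants with the same role obtain at most
$2E(q-\lambda)_+=E|q-\lambda|-\lambda\le M-\lambda/2$. For a seller and a buyer
$|S|=(1+a_1a_2)/2$, so
\begin{equation}\label{pair}
2\big(G-\lambda E|S|\big)=\langle R_1\rangle+\langle R_2\rangle
-\lambda\langle\bar A_1\bar A_2\rangle-\lambda .
\end{equation}
Take $a_1=\sign(q_1+b)$ and $a_2=-\sign(b-q_2)$, and put $m=Ea_1=-Ea_2$. Then
\[
G-\lambda E|S|=E|q+b|-bm+\frac{\lambda m^2}2-\frac\lambda2
\ge E|q+b|-\frac{b^2}{2\lambda}-\frac\lambda2 .
\]
Thus $W_2^0(\lambda)\ge M-\lambda/2$.

For the upper bound, linearity and truncation allow us to take a pure state
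$\sum_j\sqrt{\tau_j}\,|jj\rangle$ with finitely many $\tau_j>0$. Compress the
$A_k$ to the spans of the Schmidt vectors, and put
$\tau=\operatorname{diag}(\tau_j)$ and
$c_k=\sum_{j,l}\sqrt{\tau_j\tau_l}\,|(\bar A_k)_{jl}|^2$. Then
$|\langle\bar A_1\bar A_2\rangle|\le(c_1+c_2)/2$. By (\ref{pair}) it suffices to
prove $\langle R_k\rangle+\lambda c_k/2\le M$.

Drop the index $k$ and let $Y=\tau^{1/2}\bar A\tau^{1/2}$, so that
$c=\tr Y\bar A$ and $-\tau\le Y\le\tau$. The trace norm $\|x\tau+Y\|_1$ is
convex in $x$ and equals $|x+\tr Y|$ for $|x|\ge1$. It therefore has the form
$E|x+\kappa|$, where $\kappa\in[-1,1]$ is a random variable of mean $\tr Y$. We
take $\kappa$ independent of $q$.

Hirche and Tomamichel \cite{ht} proved that, for density matrices $\tau'$ and
$\tau$ with $\tau$ invertible,
\[
\int_0^\infty\!\big(\|\tau'-x\tau\|_1-|1-x|\big)\dd x
=\int_0^\infty\!\tr\big[\big(\tau'(\tau+s)^{-1}\big)^2\big]\dd s-1 .
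\]
For $\tau'=(Y+2\tau)/(2+\tr Y)$ the left side equals
$\Var\kappa/(2+\tr Y)^2$. Expanding the right side gives
\[
E\kappa^2=\sum_{j,l}|Y_{jl}|^2\int_0^\infty
\frac{\dd s}{(\tau_j+s)(\tau_l+s)}
\le\sum_{j,l}\frac{|Y_{jl}|^2}{\sqrt{\tau_j\tau_l}}=c,
\]
where we used $(\tau_j+s)(\tau_l+s)\ge(\sqrt{\tau_j\tau_l}+s)^2$. Finally,
\[
\langle R\rangle+\lambda c=E\tr\big[A(q)(q\tau+\lambda Y)\big]
\le E|q+\lambda\kappa|\le M+\tfrac\lambda2E\kappa^2\le M+\tfrac\lambda2c .
\qedhere
\]
\end{proof}

\section{The market game of $n$ merchants}

Alice employs $n$ merchants and plays against the Rest of World (RW). The market
has \emph{depth} $d\ge1$: it executes unconditional orders at the rate of $d$
lots per round. One cycle runs as follows.
\begin{itemize}
\item Alice chooses a strategy, assigns the roles and distributes the state.
\item In one round RW quotes $q_k$ to merchant $k$. Without communicating with
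the others, each merchant
\begin{itemize}
\item trades one whole lot according to the assigned role, or
\item declines.
\end{itemize}
\item Alice cancels sales against purchases and closes the remainder
unconditionally, which takes time $|S|/d$.
\end{itemize}
The expected duration of a cycle is $T=1+E|S|/d$, and the optimal
\emph{intensity} of profit is
\begin{equation}
\rho_{n,d}:=\sup\frac GT=\sup\frac G{1+E|S|/d}\,.
\end{equation}
The unentangled optimum is $\rho^0_{n,d}$. For $n=d=1$ this is the game
(\ref{one}). There are two natural ways to enlarge it. With $d=1$ the market
stays as it was. With $d=n$ it grows with the team, and $n$ gaussian sellers,
who have nothing to cancel, again earn at best $0.27603\,\sigma$ each. The
results below cover both choices and all others.

\section{The fixed point theorem}

Put $\delta:=d\sqrt{2\pi/n}$ and
\begin{equation}\label{sigma0}
\sigma_0^2:=\sup_{b\in\mathbb R}\Big((E|q-b|)^2-b^2\Big)
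=\sigma^2-\inf_{b\in\mathbb R}\Var|q-b| .
\end{equation}
By (\ref{F}), $F^0(\Lambda)>0$ exactly when $\Lambda<\sigma_0$.

\begin{theorem}\label{main}
Let $n\ge1$ and $d\ge1$.
\begin{enumerate}
\item[(a)] $\rho_{n,d}$ is the unique fixed point of $x\mapsto W_n(x/d)$, and
$\rho^0_{n,d}$ is that of $x\mapsto W^0_n(x/d)$.
\item[(b)] $\rho_{n,d}\le\sigma d\sqrt{\pi n/2}$ and
$\rho^0_{n,d}\le\sigma_0d\sqrt{\pi n/2}$. In each inequality the ratio of the
two sides tends to $1$ as $\delta\to0$.
\item[(c)] Let $\gamma(\delta)$ and $\gamma^0(\delta)$ be the unique positive
solutions of
\begin{equation}\label{fixed}
\gamma=\tfrac12F(2\gamma/\delta),\qquad
\gamma^0=\tfrac12F^0(2\gamma^0/\delta).
\end{equation}
Then
\[
\Big|\frac{\rho_{n,d}}n-\gamma(\delta)\Big|\le3\sigma n^{-1/3},\qquad
\Big|\frac{\rho^0_{n,d}}n-\gamma^0(\delta)\Big|\le2\sigma n^{-1/2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
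(a) This is the usual argument of fractional programming \cite{dinkelbach}. We
have $W_n(x/d)-x=\sup T\,(G/T-x)$ and $1\le T\le1+n/d$. So this difference has
the sign of $\rho_{n,d}-x$. After rescaling,
\begin{equation}\label{sign}
F_n(\Lambda)-\delta\Lambda\quad\text{has the sign of}\quad
\rho_{n,d}-\Lambda d\sqrt{\pi n/2}\,.
\end{equation}
The same holds for unentangled strategies.

(b) By (\ref{born}), $\mu_k:=E(s_k\mid q_1,\dots,q_n)$ depends only on $q_k$,
and its values lie in an interval of length $1$. Put $V=\sum_k\Var\mu_k$. The
Cauchy--Schwarz inequality gives $G\le\sigma\sqrt{nV}$. Jensen's inequality and
Lemma \ref{normal} give
\[
dT\ge1+E\Big|\sum_k\mu_k\Big|\ge\sqrt{2V/\pi}.
\]
This proves the first bound. The second follows from (\ref{sign}), because
$F_n^0(\sigma_0)\le\sigma_0\epsilon\le\delta\sigma_0$ by Proposition
\ref{profile}.

Dominated convergence gives
\[
\lim_{\Delta\to\infty}2\Delta\Big(E|q-\ii\Delta|-\sqrt{\Lambda^2+\Delta^2}\Big)
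=\sigma^2-\Lambda^2,
\]
so $F(\Lambda)>0$ for every $\Lambda<\sigma$. Fix such a $\Lambda$. If
$\delta\to0$, then $n\to\infty$ and
$F_n(\Lambda)-\delta\Lambda\to F(\Lambda)>0$. By (\ref{sign}),
$\rho_{n,d}>\Lambda d\sqrt{\pi n/2}$ eventually. The same argument applies to
$\rho^0_{n,d}$ with $\Lambda<\sigma_0$.

(c) The function $h(x)=x-\frac12F(2x/\delta)$ is continuous, is negative at
$0$, and increases with slope at least $1$. It therefore has a unique zero
$\gamma$, and $|x-\gamma|\le|h(x)|$. Take $x=\rho_{n,d}/n$. By (b) we have
$2x/\delta\le\sigma$, and by (a) we have $x=\frac12F_n(2x/\delta)$.
Proposition \ref{profile} gives $|h(x)|\le3\sigma n^{-1/3}$. In the unentangled
case the corresponding bound is $\frac34\sigma\epsilon\le2\sigma n^{-1/2}$.
\end{proof}

As in the game of one merchant, the fixed point attracts from every starting
value $x_0$. Let Alice choose a strategy that attains $W_n(x_j/d)$ to within
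$\theta_j$, where $\theta_j\to0$, and let $x_{j+1}$ be its intensity. For
$j\ge1$ we have $x_j\le\rho_{n,d}$ and
$T(x_{j+1}-x_j)\ge\rho_{n,d}-x_j-\theta_j$. Hence
\[
0\le\rho_{n,d}-x_{j+1}\le\frac n{n+d}\,(\rho_{n,d}-x_j)+\theta_j ,
\]
and $x_j\to\rho_{n,d}$.

We turn to the entangled merchants hypothesis. Growth of the intensity with $n$
is elementary, and it holds without entanglement too. The substantial point is
that large entangled teams beat every unentangled team of the same size.

\begin{theorem}\label{hyp}\leavevmode
\begin{enumerate}
\item[(a)] If $q$ is unbounded, then $\rho_{n+1,d}>\rho_{n,d}$ for all $n$ and
$d$.
\item[(b)] For fixed $d$, $\rho_{n,d}/\rho^0_{n,d}\to\sigma/\sigma_0$ as
$n\to\infty$. This limit exceeds $1$ unless $q$ takes only two values, and it
can be arbitrarily large.
\item[(c)] If $q$ has a continuous and everywhere positive density, then
$\gamma(\delta)>\gamma^0(\delta)$ for every $\delta>0$.
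\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $\lambda=\rho_{n,d}/d$. If $q$ is unbounded above, add a seller who
accepts when $q>\lambda$. This gives
$W_{n+1}(\lambda)\ge W_n(\lambda)+E(q-\lambda)_+>\rho_{n,d}$, and the sign rule
in the proof of Theorem \ref{main}(a) applies. If $q$ is unbounded below, add a
buyer.

(b) The limit follows from Theorem \ref{main}(b). The function
$b\mapsto\Var|q-b|$ is continuous and tends to $\sigma^2$ as $|b|\to\infty$. It
can vanish only if $q$ takes two values. Otherwise (\ref{sigma0}) gives
$\sigma_0<\sigma$.

For $L>1$, let $q$ be symmetric with $|q|\le L$ and $P(|q|>t)=\min(1,t^{-2})$
for $0<t<L$. Then $\sigma^2=1+2\ln L$. For $b>0$ we have $E|q-b|=b+2\beta$,
where $\beta=E(q-b)_+\le\min(1,1/(2b))$. Thus
$\sigma_0^2=\sup_{b>0}(4b\beta+4\beta^2)\le6$ for every $L$.

(c) Put $\Lambda=2\gamma^0/\delta>0$. Since $F^0(\Lambda)=2\gamma^0>0$, the
supremum defining $F^0(\Lambda)$ is attained at some real $b$. Move from $z=b$
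to $z=b+\ii\Delta$. The square root in (\ref{F}) grows by at most
$\Delta^2/(2\Lambda)$. On the other hand, by monotone convergence as
$\Delta\downarrow0$,
\[
\frac{E|q-z|-E|q-b|}{\Delta^2}=E\frac1{|q-z|+|q-b|}
\longrightarrow\frac12\,E\frac1{|q-b|}=\infty .
\]
Hence $F(\Lambda)>2\gamma^0$, which implies $\gamma>\gamma^0$.
\end{proof}

For a symmetric law, concavity gives $E|q-z|\le E\sqrt{q^2+|z|^2}$, so the best
withdrawal price may be taken purely imaginary. A maximizer $z=\ii\Delta\ne0$
in (\ref{F}) satisfies
\[
E\frac1{\sqrt{q^2+\Delta^2}}=\frac1{\sqrt{\Lambda^2+\Delta^2}}\,.
\]
This resembles the gap equation of superconductivity \cite{bcs}. The
logarithmic divergence in the last proof is the one behind Cooper pairing.

Let $q$ now be gaussian, as in \cite{source}. By (\ref{gauss}),
$\sigma_0=E|q|=\sigma\sqrt{2/\pi}$. On the original market, $d=1$, we obtain
\begin{equation}\label{headline}
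\rho^0_{n,1}\le\sigma\sqrt n\quad\text{for all }n,\qquad
\rho_{n,1}=\sigma\sqrt{\pi n/2}\;\big(1-O(n^{-1/3})\big).
\end{equation}
Only the error term remains to be checked. Take
$u(q)=\sin(tq/\sigma)+\ii\cos(tq/\sigma)$ in Lemma \ref{build}. Each merchant
then turns the measurement axis through an angle proportional to the quotation.
Here $m=\e^{-t^2/2}$ and $r=\sigma t\e^{-t^2/2}$, so for $t>0$ and $\eta\ge1$
\begin{equation}
\rho_{n,1}\ge
\frac{\frac12\,n\sigma t\,\e^{-t^2/2}\big(1-\frac1{2\eta^2}\big)}
{2+\sqrt{n(1-\e^{-t^2})/(2\pi)+(\eta+1)^2/4}}\,.
\end{equation}
The choice $\eta=1/t=n^{1/6}$ proves (\ref{headline}). For $t=\frac12$, $\eta=5$
and $n\ge10^4$, the numerator exceeds $0.216\,n\sigma$ and the denominator is
below $0.211\sqrt n$. So entanglement strictly wins for every $n\ge10^4$.

The gain $\sqrt{\pi/2}$ corresponds to the familiar loss of efficiency caused by
keeping only the sign of a gaussian observation (see \cite{kipnis}). The upper
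bound on $\rho_{n,d}$ used only the absence of signalling. No stronger
non-signalling correlations could therefore improve the constant in
(\ref{headline}).

At other depths, (\ref{gauss}) gives $F^0(\Lambda)=\sigma_0-\Lambda$ for
$\Lambda\le\sigma_0$. Hence
\[
\frac\sigma{\sqrt{2\pi}}\,\frac\delta{1+\delta}
=\gamma^0(\delta)<\gamma(\delta)\le\frac\sigma{\sqrt{2\pi}}\,.
\]
It also gives $M=\sigma_0$ in Proposition \ref{two} whenever
$\lambda\le\sigma_0$. Theorem \ref{main}(a) then yields
$\rho_{2,d}=\rho^0_{2,d}=2d\sigma_0/(2d+1)$. When the market grows with the
team, the optimal intensities per strategy are therefore
\[
\rho_{1,1}\approx0.27603\,\sigma,\qquad
\frac{\rho_{2,2}}2=\frac25\sqrt{\frac2\pi}\,\sigma\approx0.31915\,\sigma,
\]
\[
\lim_{n\to\infty}\frac{\rho_{n,n}}n=\frac\sigma{\sqrt{2\pi}}
\approx0.39894\,\sigma .
\]
The last two exceed the announced $0.30211\,\sigma$, although the rules behind
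that figure may differ from ours.\footnote{One possible reading is the
following, with $\sigma=1$. There is one quotation per round, and a position is
opened when $|q|>a$. In the next round it is closed at the quotation if this is
favourable by more than $a$, and unconditionally otherwise. With $\varphi$ the
normal density and $p=P(N>a)$, half the intensity is $\varphi(a)(1+p)/(1+2p)$.
This is stationary near $a=0.145$, where it equals $0.30211$. The rule uses no
entanglement. It is improved by closing at any favourable quotation, which gives
$(\varphi(a)+p\varphi(0))/(1+2p)\approx0.3035$ at $a=0.2$. The identification is
a guess, and nothing above depends on it.}
Both values are reached by clearing alone. Entanglement itself is useless to a
gaussian pair, and it pays at leading order when a large team trades on a market
of depth $O(\sqrt n)$. For $d=1$, the smallest team that profits from it has
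between $3$ and $10^4$ members. Finding this number remains open.

\begin{thebibliography}{99}
\bibitem{source} E. W. Piotrowski, \emph{Fixed point theorem for simple quantum
strategies in quantum market games}, arXiv:quant-ph/0210183.
\bibitem{mm} E. W. Piotrowski, J. S\l adkowski, \emph{The merchandising
mathematician model}, arXiv:cond-mat/0102174.
\bibitem{qmg} E. W. Piotrowski, J. S\l adkowski, \emph{Quantum market games},
arXiv:quant-ph/0104006.
\bibitem{makowski} M. Makowski, E. W. Piotrowski, J. S\l adkowski, J. Syska,
\emph{The intensity of the random variable intercept in the sector of negative
probabilities}, arXiv:1503.07495.
\bibitem{blm} A. Brandenburger, P. La Mura, \emph{Team decision problems with
classical and quantum signals}, arXiv:1107.0237.
\bibitem{ding} D. Ding, L. Jiang, \emph{Coordinating decisions via quantum
telepathy}, arXiv:2407.21723.
\bibitem{dasilva} F. Ferreira da Silva, S. Wehner, \emph{Entanglement improves
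coordination in distributed systems}, arXiv:2602.04588.
\bibitem{zhu} D. Zhu et al., \emph{Testing quantum advantage in high-frequency
trading with market-derived nonlocal games}, arXiv:2611.16113.
\bibitem{tura} J. Tura et al., \emph{Detecting nonlocality in many-body quantum
states}, Science \textbf{344} (2014) 1256.
\bibitem{wagner} S. Wagner, R. Schmied, M. Fadel, P. Treutlein, N. Sangouard,
J.-D. Bancal, \emph{Bell correlations in a many-body system with finite
statistics}, arXiv:1702.03088.
\bibitem{chen} J.-F. Chen, M. Hu, J. Tura, \emph{Optimizing and certifying
multipartite permutationally invariant Bell inequalities}, arXiv:2607.08462.
\bibitem{goldstein} L. Goldstein, \emph{Bounds on the constant in the mean
central limit theorem}, Ann. Probab. \textbf{38} (2010) 1672.
\bibitem{poulin} D. Poulin, \emph{Macroscopic observables}, Phys. Rev. A
\textbf{71} (2005) 022102.
\bibitem{kuzmich} A. Kuzmich, N. P. Bigelow, L. Mandel, \emph{Atomic quantum
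non-demolition measurements and squeezing}, Europhys. Lett. \textbf{42} (1998)
481.
\bibitem{ht} C. Hirche, M. Tomamichel, \emph{Quantum R\'enyi and
$f$-divergences from integral representations}, arXiv:2306.12343.
\bibitem{dinkelbach} W. Dinkelbach, \emph{On nonlinear fractional programming},
Management Sci. \textbf{13} (1967) 492.
\bibitem{bcs} J. Bardeen, L. N. Cooper, J. R. Schrieffer, \emph{Theory of
superconductivity}, Phys. Rev. \textbf{108} (1957) 1175.
\bibitem{kipnis} A. Kipnis, J. C. Duchi, \emph{Mean estimation from one-bit
measurements}, arXiv:1901.03403.
\end{thebibliography}
\end{document}
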